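# Double Covers without Very Low Notes: Hyperbolic Surfaces of Genus Zero and One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finite-area hyperbolic surface of genus zero has a double cover with no new spectrum below $1/55$. The same holds with $1/208$ in genus one and for closed surfaces of genus two. The constants depend neither on the metric nor on the number of cusps, and the cover is read off from the short geodesics. Hatcher and Petri proved that no positive constant works in any other signature, and asked whether their theorem extends to these. Our result answers this in the negative and completes the classification. We reach the conjectured constant $1/4$ only for surfaces with a pants decomposition whose cuffs have length at most $1/6$.

## 1. Introduction

In 2006 Bilu and Linial [2] conjectured that every regular graph has a double cover whose new eigenvalues lie in the spectrum of the universal cover. Marcus, Spielman and Srivastava [8] proved a one-sided version for all finite graphs, and Hall, Puder and Sawin [5] extended it to covers of every degree.

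The spectrum of the hyperbolic plane begins at $1/4$. It was therefore asked, and conjectured, that every finite-area hyperbolic surface has a double cover with no new eigenvalue below $1/4$; see [6] for the history. For random covers of large degree of a fixed cusped surface, Hide and Magee [7] obtained the bound $1/4-\varepsilon$.

Recently Hatcher and Petri [6] showed that the conjecture fails badly in most signatures. Let $g$ be the genus and $n$ the number of cusps. If $g\ge3$, or if $g=2$ and $n\ge1$, then for every $\varepsilon>0$ there are surfaces all of whose double covers have a new eigenvalue below $\varepsilon$. They also proved the conjecture for four-punctured spheres. Their Question 1.5 asks whether the first of these theorems extends to

- (a) genus zero with at least five cusps,
- (b) genus one,
- (c) closed surfaces of genus two.

We prove that it extends to none of them. For a single signature one would approach this through the compactified moduli space. That approach gives no control as $n$ grows, and our main point is a bound which is uniform in $n$. We do **not** prove the bound $1/4$ for all surfaces of these signatures.

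Section 2 fixes the terminology, and section 3 treats an example which contains the main idea. In section 4 we reduce the problem to a length estimate. The cover is built in section 5, and the estimate is proved in section 6. Section 7 treats genus two and thin surfaces. The facts we need from hyperbolic geometry are collected in the appendix.

## 2. Hyperbolic surfaces and their double covers

Throughout, $X$ is a connected, orientable, complete hyperbolic surface of finite area. A double cover of $X$ is given by a character $\chi:\pi_1(X)\to\{\pm1\}$. We call a closed curve or a cusp *positive* or *negative* according to the value of $\chi$ on it.

Functions on the cover split according to the two representations of the deck group. The even functions carry the spectrum of $X$, and the odd ones carry the *new spectrum*. The bottom of the new spectrum is
$$
\lambda(\chi)=\inf\frac{\int|\nabla u|^2}{\int u^2},
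$$
where $u$ runs over the nonzero, real, odd, smooth functions of compact support. If $\lambda(\chi)>0$ then $\chi$ is nontrivial, so the cover is connected.

A *geodesic subsurface* is a connected finite-area hyperbolic surface $C$, with compact geodesic boundary, together with a locally isometric map to $X$ which is injective on the interior. It may have cusps, and we allow $C=X$. Two boundary components may be the two sides of one geodesic of $X$, and then both are counted. We write
$$
L(C)=\text{length of }\partial C,\qquad k(C)=-(\text{Euler characteristic of }C)\ge1 .
$$
The area of $C$ is $2\pi k(C)$. We call $C$ *untwisted* if $\chi$ is trivial on $\pi_1(C)$.

Set
$$
\ell_0=2\operatorname{arcsinh}1=1.7627\ldots
$$
A simple closed geodesic is *short* if its length is less than $\ell_0$. By the collar theorem (A1), the short geodesics are pairwise disjoint.

## 3. A basic example

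Let $X$ be a sphere with $n$ cusps and no short geodesic. A character is a choice of signs at the cusps with an even number of negative signs. Make all the cusps negative, except for one if $n$ is odd.

An untwisted geodesic subsurface $C$ is planar, so its cusps and boundary components number $k(C)+2$. At most one of them is a cusp, and each of the others has length at least $\ell_0$. Hence $L(C)\ge\ell_0k(C)$. The boundary is long in proportion to the area, however large $C$ is. We shall see that this bounds $\lambda(\chi)$ from below.

This choice of signs fails when there are short geodesics. Take six cusps arranged in three pairs, each pair surrounded by a very short geodesic. All three geodesics are positive, so the central pair of pants is untwisted and has a very short boundary.

The remedy is to make two of the three geodesics negative, at the price of one positive cusp behind each. Each of the four pairs of pants then has a single positive end. In general we cannot keep the total number of positive cusps bounded, but we can keep the number of positive ends bounded in each piece. This will be enough.

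## 4. Signs and isoperimetry

The next theorem combines the double cover version of Cheeger's inequality [4], due to Hatcher and Petri [6], with the classical comparison between a domain and its geodesic representative (compare [1]). We include the proof.

**Theorem 4.1.** *Let $\chi$ be a character and $\eta>0$.*

1. *If $L(C)\ge2\pi\eta\,k(C)$ for every untwisted geodesic subsurface $C$, then*
$$\lambda(\chi)\ge\frac{\eta^2}{4(1+\eta^2)}.$$
2. *If $L(C)\ge\operatorname{area}(X)$ for every such $C$, then $\lambda(\chi)\ge1/4$.*

*Proof.* Put $h=\eta/\sqrt{1+\eta^2}$ in the first case and $h=1$ in the second. We claim that
$$
\operatorname{length}(\partial A)\ge h\operatorname{area}(A) \tag{4.1}
$$
for every compact smooth domain $A\subset X$ over which the cover is trivial.

We may assume that $A$ is connected. If a boundary circle bounds a disc in $X$, we replace $A$ by its union with that disc. This does not decrease the area or increase the length, and the cover stays trivial. So we may assume that $A$ is a disc, or that no boundary circle of $A$ is contractible.

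We use two primitives of the area form.

- On the upper half plane, and on its quotient by a horizontal translation, take $\omega=dx/y$.
- On a hyperbolic cylinder with metric $dr^2+\cosh^2r\,dt^2$, take $\omega=\sinh r\,dt$.

Both have pointwise norm at most one. A disc or an annulus lifts to one of these surfaces, so for such $A$ Stokes' theorem gives (4.1) with constant one.

Otherwise $A$ has negative Euler characteristic. By (A2) it straightens to an untwisted geodesic subsurface $C$. Let $\beta_i$ be the boundary circles of $A$, and let $\ell_i$ be the lengths of the corresponding geodesics, with $\ell_i=0$ for a cusp. Lift $\beta_i$ to a closed curve in its cyclic cover and set $s_i=|\int_{\beta_i}\omega|$.

The form $\omega$ vanishes on the core geodesic of a cylinder, and its integral tends to zero on horocycles going out a cusp. Applying Stokes' theorem to the straightening homotopies therefore gives
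$$
\operatorname{area}(A)\le2\pi k(C)+S,\qquad S=\sum_i s_i .
$$

On a cylinder, the form $(a+b\sinh r)\,dt$ has norm at most one whenever $a^2+b^2=1$. Integrating it over $\beta_i$ and optimizing over $(a,b)$, we get
$$\operatorname{length}(\beta_i)\ge\sqrt{\ell_i^2+s_i^2}.$$
This also holds at a cusp, since $|\omega|=1$ there. Summing over $i$,
$$
\operatorname{length}(\partial A)\ge\sqrt{L(C)^2+S^2}.
$$

In the first case, the Cauchy–Schwarz inequality gives
$$
\operatorname{area}(A)\le\eta^{-1}L(C)+S\le\sqrt{1+\eta^{-2}}\,\sqrt{L(C)^2+S^2},
$$
and (4.1) follows. In the second case, $\operatorname{length}(\partial A)\ge L(C)\ge\operatorname{area}(X)\ge\operatorname{area}(A)$. This proves the claim.

Now let $u$ be an odd test function. The functions $u^2$ and $|\nabla u|$ descend to $X$. For $t>0$, the sign of $u$ trivializes the cover over $A_t=\{u^2\ge t\}$. By Sard's theorem, the coarea formula and (4.1),
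$$
h\int_Xu^2\le\int_0^\infty\operatorname{length}(\partial A_t)\,dt=\int_X|\nabla(u^2)|\le2\Big(\int_Xu^2\Big)^{1/2}\Big(\int_X|\nabla u|^2\Big)^{1/2}.
$$
Hence $\lambda(\chi)\ge h^2/4$. ∎

## 5. The construction of the cover

Let $\mathcal S$ be a family of disjoint simple closed geodesics. Cutting $X$ along $\mathcal S$ gives finitely many *pieces*. The *ends* of a piece are its cusps and its boundary components. A geodesic with both sides on the same piece gives two ends. A planar piece has at least three ends.

**Proposition 5.1.** *If $X$ has genus at most one, there is a character $\chi$ such that*

1. *every planar piece has at most two positive ends;*
2. *a piece of genus one has at most one positive end;*
3. *$\chi$ is nontrivial on every piece.*

*Proof.* We first assign signs to the cusps and to the geodesics of $\mathcal S$, so that every piece has an even number of negative ends.

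Form the graph whose vertices are the pieces and whose edges are the geodesics of $\mathcal S$. The genus of $X$ is the first Betti number of this graph plus the sum of the genera of the pieces. So there are two cases.

- The graph is a tree. Call one piece *central*, choosing the piece of genus one if there is one.
- The graph has exactly one cycle, possibly a loop, and all pieces are planar. Call the pieces on the cycle *central*, and make the geodesics on the cycle negative. Each central piece now has exactly two negative ends.

In each central piece, make all the unsigned ends negative, except that one of them is made positive if their number is odd.

The other pieces are planar and form trees hanging from the central ones. Treat them in order of increasing distance from the central pieces. When a piece is reached, exactly one of its ends has a sign, and at least two do not. Make the unsigned ends negative, except that one of them is made positive if parity requires it. Properties 1 and 2 now hold.

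It remains to realize these signs by a character. Mark one point on each negative geodesic. In each piece, join the negative ends in pairs by arcs which end at the marked points or run out the cusps. The union $Z$ of these arcs is a locally finite cycle modulo two. The character
$$\chi(\gamma)=(-1)^{\gamma\cdot Z}$$
has the prescribed signs.

Every piece has a negative end, unless it has genus one and a single end. In that case we add to $Z$ a nonseparating simple closed curve inside this piece. This changes no sign of an end and makes $\chi$ nontrivial on the piece, which gives property 3. ∎

## 6. Extending the basic example

From now on in this section, $\mathcal S$ is the family of short geodesics. An untwisted subsurface may pass through many pieces and collect positive ends in all of them. We show that its boundary pays for this in length.

**Lemma 6.1.** *Let $\delta$ be a simple geodesic arc in a piece $Y$, which meets $\partial Y$ exactly at its endpoints and does so transversally. Then $\delta$ has length at least $\ell_0$. If both endpoints lie on the same end of $Y$, its length is at least $\frac32\ell_0$.*

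*Proof.* The collar of a short geodesic has half-width greater than $\operatorname{arcsinh}1=\ell_0/2$. The arc begins and ends by traversing a half-collar, which proves the first statement.

Suppose that both endpoints lie on one boundary component $\gamma$, of length $\ell<\ell_0$. Since $\delta$ is geodesic, it is not homotopic into $\gamma$. A regular neighbourhood of $\gamma\cup\delta$ in $Y$ therefore straightens to a pair of pants. Its cuffs are $\gamma$ and two others, of lengths $b_1,b_2\ge0$.

The arc $\delta$ is at least as long as the perpendicular from $\gamma$ to itself which separates the other two cuffs. Let $d$ be the length of this perpendicular. It cuts each of the two hexagons of the pair of pants into two right-angled pentagons. By (A3),
$$
\sinh a_i\,\sinh(d/2)=\cosh(b_i/2)\ge1\quad(i=1,2),\qquad a_1+a_2=\ell/2 .
$$
One of the $a_i$ is at most $\ell_0/4$. Since $\sinh^2(\ell_0/4)=(\sqrt2-1)/2$, we obtain
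$$
\sinh(d/2)\ge\frac1{\sinh(\ell_0/4)}>2.19>1.75>\sinh(3\ell_0/4).
$$
So $d>\frac32\ell_0$. ∎

Let $C$ be a geodesic subsurface, and cut it along $\mathcal S$. Each resulting component $D$ lies in a single piece. Denote by $g(D)$ its genus. Denote by $e(D)$ the number of its cusps plus the number of its boundary circles which are entire geodesics of $\mathcal S$. The interior of $C$ is embedded, so these are $e(D)$ distinct ends of the piece containing $D$.

**Lemma 6.2.** *For every geodesic subsurface $C$,*
$$
k(C)\le\frac{L(C)}{\ell_0}+\sum_D\big(2g(D)-2+e(D)\big). \tag{6.1}
$$

*Proof.* Let $N$ be the number of points of $\partial C$ at which it crosses $\mathcal S$ transversally. These points divide the crossing components of $\partial C$ into $N$ arcs. They are also the endpoints of the $N/2$ arcs along which $C$ is cut. A cut along an arc raises the Euler characteristic by one, and a cut along a circle leaves it unchanged.

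The boundary circles of $D$ which are not counted by $e(D)$ are of two kinds.

- A *plain* circle is a component of $\partial C$ which is disjoint from $\mathcal S$.
- A *mixed* circle consists of $j\ge1$ arcs of $\partial C$ alternating with $j$ arcs of $\mathcal S$.

Each of the $N$ arcs of $\partial C$ belongs to exactly one mixed circle. Adding the Euler characteristics of the components, we get
$$
k(C)=\sum_D\big(2g(D)-2+e(D)\big)+\sum_{\text{plain}}1+\sum_{\text{mixed}}\Big(1+\frac j2\Big).
$$

We now compare the last two sums with $L(C)$. A plain circle is not short, so its length is at least $\ell_0$. For a mixed circle we apply Lemma 6.1.

- If $j\ge2$, its arcs of $\partial C$ have total length at least $j\ell_0\ge(1+j/2)\ell_0$.
- If $j=1$, its single arc of $\partial C$ returns to the end from which it started, so it has length at least $\frac32\ell_0$.

No part of $\partial C$ is used twice. Hence the last two sums together are at most $L(C)/\ell_0$. ∎

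**Theorem 6.3.** *Every finite-area hyperbolic surface of genus zero has a connected double cover with $\lambda(\chi)>1/55$. Every such surface of genus one has a connected double cover with $\lambda(\chi)>1/208$.*

*Proof.* Take the character of Proposition 5.1 for the family of short geodesics, and let $C$ be untwisted. The ends counted by $e(D)$ are positive. So a planar component $D$ has $e(D)\le2$, and its term in (6.1) is at most zero.

*Genus zero.* All components are planar, so $L(C)\ge\ell_0k(C)$. Theorem 4.1 with $\eta=\ell_0/2\pi$ gives
$$
\lambda(\chi)\ge\frac{\ell_0^2}{4(\ell_0^2+4\pi^2)}=0.01824\ldots>\frac1{55}.
$$

*Genus one.* If all components are planar, then again $L(C)\ge\ell_0k(C)$. Otherwise exactly one component $D_0$ has genus one, and it lies in the piece $Y_0$ of genus one. Its term in (6.1) is $e(D_0)\le1$. Thus
$$L(C)\ge\ell_0\,(k(C)-1).$$

Since $\chi$ is nontrivial on $Y_0$, we have $D_0\ne Y_0$. So $D_0$ has a plain or a mixed boundary circle, and therefore $L(C)\ge\ell_0$. Averaging the two bounds gives $L(C)\ge\ell_0k(C)/2$.

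This last inequality thus holds for every untwisted $C$. Theorem 4.1 with $\eta=\ell_0/4\pi$ gives
$$
\lambda(\chi)\ge\frac{\ell_0^2}{4(\ell_0^2+16\pi^2)}=0.004824\ldots>\frac1{208}. \qquad ∎
$$

## 7. Further applications of the method

### 7.1. Closed surfaces of genus two

**Proposition 7.1.** *Every closed hyperbolic surface of genus two has a connected double cover with $\lambda(\chi)>1/208$.*

*Proof.* Extend the short geodesics to a pants decomposition. If all three cuffs are nonseparating, make two of them negative. Otherwise make the two nonseparating cuffs negative. In both cases each pair of pants has exactly two negative ends. These signs are realized by a character as in section 5.

An untwisted $C$ contains neither of the two pairs of pants. So its boundary has a component which is not a cuff, and which is therefore not short. Since $k(C)\le2$, we get $L(C)\ge\ell_0\ge\ell_0k(C)/2$. Now apply Theorem 4.1 as in genus one. ∎

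For a hyperbolic signature $(g,n)$ define
$$
c(g,n)=\inf_X\max_\chi\lambda(\chi),
$$
where $X$ runs over the surfaces of that signature.

**Corollary 7.2.** *We have $c(g,n)>0$ if and only if $g\le1$ or $(g,n)=(2,0)$. Whenever $c(g,n)$ is positive, it exceeds $1/208$.*

*Proof.* The lower bounds were obtained in the proofs of Theorem 6.3 and Proposition 7.1. In all other signatures $c(g,n)=0$ by [6, Theorem 1.1], which was quoted in the introduction. ∎

### 7.2. Thin surfaces

Hatcher and Petri [6, Theorem 1.3] obtain the bound $1/4$ for certain closed surfaces with short cuffs. The length they allow decreases exponentially with the area. By applying their collar argument to one pair of pants at a time, we get a threshold which is independent of the signature.

**Proposition 7.3.** *Let $X$ have genus at most one, or be closed of genus two. If $X$ has a pants decomposition whose cuffs have length at most $1/6$, then some double cover has $\lambda(\chi)\ge1/4$.*

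*Proof.* By Proposition 5.1, or by the proof of Proposition 7.1, there is a character which is nontrivial on every pair of pants. If $X$ is the thrice-punctured sphere, there is no untwisted geodesic subsurface, and part 2 of Theorem 4.1 applies directly.

Otherwise let $P$ be one of the pairs of pants. Double it along its geodesic boundary to get a surface $\widehat P$ of area $4\pi$, and pull $\chi$ back by the folding map $\widehat P\to P$.

An untwisted geodesic subsurface $C$ of $\widehat P$ contains neither copy of $P$. The only simple closed geodesics in a pair of pants are its cuffs, so $\partial C$ must cross the cuffs. It does so at least twice, since the crossings are the endpoints of arcs in $C$. Each crossing traverses a collar of half-width at least
$$\operatorname{arcsinh}\big(1/\sinh\tfrac1{12}\big)>\pi .$$
Hence $L(C)>4\pi$, and part 2 of Theorem 4.1 gives the bound $1/4$ on $\widehat P$.

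Now let $u$ be an odd test function on the cover of $X$. Restrict it to the part lying over $P$ and extend it by reflection. This gives an odd $H^1$ function of compact support on the cover of $\widehat P$. Therefore
$$\int_P|\nabla u|^2\ge\frac14\int_Pu^2 .$$
Summing over the pairs of pants completes the proof. ∎

## 8. Summary and open questions

We have determined the signatures in which every surface has a double cover with a definite gap in its new spectrum, and found one constant that serves for all of them. The low genus enters twice. It allows signs with at most two positive ends in each piece. It also forces a subsurface of large area to have many cusps or boundary components.

The constants $1/55$ and $1/208$ are surely not optimal. For general surfaces of genus zero with at least five cusps, and of genus one, our argument does not decide whether they can be replaced by $1/4$. Our cover depends only on the short geodesics, and we expect that a proof of the sharp bound would have to take longer ones into account as well.

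## Appendix. The required facts from hyperbolic geometry

All of the following can be found in Buser's book [3, Chapters 1, 2 and 4].

**(A1) Collars.** A simple closed geodesic of length $\ell$ has an embedded collar of half-width $w$, where $\sinh w\,\sinh(\ell/2)=1$. Disjoint simple closed geodesics have disjoint collars. A closed geodesic which crosses the core transversally traverses the whole collar. In particular, a closed geodesic which crosses a short one is longer than $\ell_0$.

**(A2) Straightening.** Let $A\subset X$ be a compact connected subsurface of negative Euler characteristic, with no contractible boundary circle. Each boundary circle is homotopic to a simple closed geodesic or into a cusp. These homotopies deform $A$ to a geodesic subsurface with the same Euler characteristic and a conjugate fundamental group.

**(A3) Pentagons.** In a right-angled hyperbolic pentagon, let $a,b$ be adjacent sides and let $c$ be the side which touches neither. Then $\sinh a\sinh b=\cosh c$. The formula holds with $c=0$ when that side degenerates to an ideal vertex.
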